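\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Ga}{{\mathfrak a}}
\newcommand{\Gm}{{\mathfrak m}}
\newcommand{\Gn}{{\mathfrak n}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Gin}{{\rm Gin}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ah}{\widehat{\alpha}}

\begin{document}

\title[Polyhedral and non-polyhedral limiting shapes]
{Polyhedral and non-polyhedral \\ limiting shapes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the limiting shape of a finite set of points is always a polygon
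in the projective plane, and that it need not be a polyhedron in any projective
space of higher dimension. It can have infinitely many corners, or a curved
boundary and an irrational Waldschmidt constant.
\end{abstract}

\maketitle

\section{Introduction}

Convex sets attached to graded sequences of monomial ideals were studied by
Musta\c{t}\u{a} \cite{Mu}, and Mayes \cite{M1,M2} applied them to generic
initial ideals under the name of limiting shapes.
For a finite set $Z\subset\PP^n$ with ideal $I$, the limiting shape $P(Z)$ is
the limit of the Newton polyhedra of the ideals $\Gin(I^{(m)})$, each scaled
by $1/m$. This one convex set encodes the Waldschmidt constant of $Z$ and the
asymptotic Hilbert function of its symbolic powers \cite{DST}.
It has been determined for complete intersections \cite{M1}, for several
classes of plane configurations \cite{M2,M3,M4} and for star configurations
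\cite{DSST}, and each time it turned out to be a polyhedron.
Whether this is always so has, to our knowledge, not been decided for any
$n\geq 2$. We decide it here for all $n$.

\begin{theorem}\label{main}
Let $n\geq 2$. The limiting shapes of all finite subsets of $\PP^n_{\CC}$ are
polyhedra if and only if $n=2$. More precisely:
\begin{enumerate}
\item[(1)]
If $Z$ consists of $r$ points of $\PP^2$, then $P(Z)$ is a polygon with at most
$r+1$ bounded edges. Its vertices off the line $u_1+u_2=\ah(Z)$ are rational,
where $\ah(Z)$ is the Waldschmidt constant.
\item[(2)]
For every $n\geq 3$ there is a finite set $Z\subset\PP^n$ such that a
two-dimensional face of $P(Z)$ has infinitely many corners. In particular
$P(Z)$ is not even semialgebraic. For $n=3$, seventeen points suffice.
\end{enumerate}
\end{theorem}

Both parts rest on restriction to a general line, which expresses one face of
$P(Z)$ through the common factors of the forms in $I^{(m)}$.
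Part (1) then follows from Zariski decomposition, by the kind of argument used
in \cite{KLM} to show that Okounkov bodies of surfaces are polygons (see also
\cite{BKS}). The main work is in part (2).
Non-polyhedral Okounkov bodies are known \cite{LM,KLM}, and Cutkosky \cite{Cu}
found space curves with irrational asymptotic regularity.
In those examples one is free to choose a variety or a curve, whereas we may
only choose reduced points, all carrying the same multiplicity.
We therefore place the points on a surface which is singular at some of them.
Splitting off this surface lowers the multiplicities at different rates, and so
a plane section of the pseudoeffective cone of a rational surface becomes
visible in $P(Z)$.

Section 2 fixes the notation.
In Section 3 we define the gcd function of a set of points and show that it
determines a face of the limiting shape.
In Section 4 we compute part of this function for points of $\PP^3$ lying over
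a plane configuration.
Theorem~\ref{main} is proved in Section 5.
In Section 6 the same construction yields $198$ points of $\PP^3$ whose limiting
shape has a curved boundary and whose Waldschmidt constant is
$(96+4\sqrt6)/19$.

\section{Notation and definitions}

The ground field is $\CC$. We fix $n\geq 2$, the ring
$R=\CC[x_1,\ldots,x_{n+1}]$ and a non-empty finite set $Z\subset\PP^n$.
The ideal of forms vanishing to order at least $m$ at every point of $Z$ is
denoted by $I^{(m)}$, and
\[
\ah=\ah(Z)=\inf\{d/m \mid m\geq 1,\ I^{(m)}_d\neq 0\}
\]
is the Waldschmidt constant. Put $J_m=\Gin(I^{(m)})$, the generic initial ideal
for the reverse lexicographic order with $x_1>\cdots>x_{n+1}$.
We use three standard facts; see \cite{Gr}, and for the last one
\cite[Corollary 2.15]{Gr} or \cite[Lemma 1.2]{C}.
\begin{enumerate}
\item[(G1)]
$J_m$ is strongly stable and is generated by monomials in $x_1,\ldots,x_n$.
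\item[(G2)]
$J_aJ_b\subset J_{a+b}$ for all $a,b\geq 1$.
\item[(G3)]
The number of monomials of degree $d$ in $J_m\cap\CC[x_1,x_2]$ is the dimension
of the restriction of $I^{(m)}_d$ to a general line.
\end{enumerate}

\begin{definition}[\cite{M1,M2}]
Let $P_m\subset\RR^n$ be the convex hull of the exponents of the monomials in
$J_m\cap\CC[x_1,\ldots,x_n]$. The {\em limiting shape} $P(Z)$ is the closure of
$\bigcup_m\frac1mP_m$. It is convex by (G2). We write
\[
F(Z)=\{u\in P(Z)\mid u_3=\cdots=u_n=0\}
\]
and regard this face of $P(Z)$ as a subset of $\RR^2$. For $n=2$ it is all of
$P(Z)$.
\end{definition}

On a smooth projective surface we work with real numerical classes. The sum of
a big class and a pseudoeffective class is big, and bigness is an open
condition. We also need the following.
\begin{enumerate}
\item[(S1)]
A big $\mathbb Q$-divisor $D$ has a Zariski decomposition $D=M+B$. Here $M$ is
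nef, $B$ is effective, and the components of $B$ are orthogonal to $M$ and have
a negative definite intersection matrix. The fixed part of $|mD|$, divided by
$m$, tends to $B$ as $m$ becomes sufficiently divisible
\cite[2.3.9, 2.3.19, 2.3.21]{L}.
\item[(S2)]
An irreducible curve $C$ with $C^2<0$ spans an extremal ray of the
pseudoeffective cone \cite[Lemma 1.22]{KM}. If $D$ is pseudoeffective and
$D\cdot C<0$, then $D-\epsilon C$ is pseudoeffective for
$0\leq\epsilon\leq (D\cdot C)/C^2$. (This is clear for effective $D$, and passes
to the limit.)
\item[(S3)]
If $\pi$ is a surjective morphism of such surfaces, then $D$ is pseudoeffective
if and only if $\pi^*D$ is.
\end{enumerate}
On a blow-up of $\PP^2$, the class of a general line is denoted by $H$ and the
exceptional curves by $E_i$.

\section{The gcd function of a set of points}

When $I^{(m)}_d\neq0$, let $G(d,m)$ be the greatest common divisor of the forms
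in $I^{(m)}_d$. For a set $\cS$ of irreducible hypersurfaces, let
$\deg_{\cS}G$ be the degree of the largest factor of $G$ whose components all
belong to $\cS$.

\begin{lemma}\label{convex}
There is a unique convex function $\delta_{\cS}$ on $(\ah,\infty)$ such that
\[
\delta_{\cS}(t)=\inf_m\frac{\deg_{\cS}G(mt,m)}{m}
\]
for rational $t$, where $m$ ranges over the positive integers with $mt\in\ZZ$
and $I^{(m)}_{mt}\neq0$. The infimum is also the limit along $m=1!,2!,\ldots$.
\end{lemma}

\begin{proof}
Since $t>\ah$, all sufficiently divisible $m$ occur. From
$I^{(m)}_dI^{(m')}_{d'}\subset I^{(m+m')}_{d+d'}$ we get
\[
G(d+d',m+m')\ \mid\ G(d,m)\,G(d',m').
\]
Hence the quotient in the statement does not increase when $m$ is replaced by a
multiple, which gives the last assertion. The same divisibility shows that
$\delta_{\cS}$ is convex on the rational points of $(\ah,\infty)$. Such a
function is locally Lipschitz, so it has a unique convex extension.
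\end{proof}

\begin{definition}
If $\cS$ contains all irreducible hypersurfaces, we call $\delta_{\cS}$ the
{\em gcd function} of $Z$ and denote it by $\delta$. Note that
$0\leq\delta(t)\leq t$.
\end{definition}

\begin{remark}\label{sum}
Let $\cS'$ be the complement of $\cS$. Taking limits along factorials gives
$\delta=\delta_{\cS}+\delta_{\cS'}$. Thus $\delta-\delta_{\cS}$ is convex for
every $\cS$.
\end{remark}

\begin{remark}
Suppose that $Z$ lies in an affine chart $\Aff^n$, where it has the ideal $\Ga$.
Then $I^{(m)}_d$ is identified with the space of polynomials of degree at most
$d$ in $\Ga^m$. If this space is not zero, it contains a polynomial of degree
exactly $d$. So the hyperplane at infinity is not a component of $G(d,m)$, and
we may compute $G(d,m)$ in the chart.
\end{remark}

The next theorem is an elementary relative of the formulas for restricted
volumes in \cite{ELMNP}.

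\begin{theorem}\label{face}
The face $F(Z)$ is the closure of the set
\[
\{(u_1,u_2)\mid t=u_1+u_2>\ah,\ \ \delta(t)\leq u_1\leq t\}.
\]
\end{theorem}

\begin{proof}
Call this closure $Q$. It is convex because $\delta$ is convex.

We first show $F(Z)\subset Q$. Let $x_1^ax_2^b\in J_m$ and $d=a+b$. By (G1) and
(G3), the restriction of $I^{(m)}_d$ to a general line has dimension at least
$b+1$. All its members are multiples of the restriction of $G(d,m)$, so
$a\geq\deg G(d,m)$. If $d/m>\ah$, this gives $a/m\geq\delta(d/m)$, and
$(a,b)/m\in Q$. If $d/m=\ah$, we apply this to $x_1^{ka+1}x_2^{kb}\in J_{km}$ and
let $k\to\infty$. Thus $(a,b)/m\in Q$ in both cases.
By (G1), the linear map $u\mapsto(u_1,u_2+\cdots+u_n)$ takes exponents of
$J_m\cap\CC[x_1,\ldots,x_n]$ to exponents of $J_m\cap\CC[x_1,x_2]$. Therefore it
maps $P(Z)$ into $Q$. Since it is the identity on $F(Z)$, we have
$F(Z)\subset Q$.

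For the other inclusion let $t>\ah$ be rational. Take $m$ so divisible that
$d=mt$ is an integer and $I^{(m)}_{d-1}$ contains a form $f\neq0$. Put
$G=G(d,m)$ and $e=d-\deg G$. The forms in $G^{-1}I^{(m)}_d$ have no common
factor, so they have no common zero on a general line $L$. They include
$(f/G)R_1$. Hence they map $L$ birationally onto a curve of degree $e$.
The Hilbert function of this curve is $ke-c$ for large $k$, with $c$ a constant.
It follows that the restriction of $I^{(km)}_{kd}$ to $L$, and hence to a general
line, has dimension at least $ke-c$. By (G1) and (G3),
\[
x_1^{kd-b}x_2^b\in J_{km}\qquad\mbox{for }0\leq b<ke-c .
\]
Letting $k\to\infty$, we see that $F(Z)$ contains $(u_1,t-u_1)$ whenever
$(\deg G)/m\leq u_1\leq t$. Now let $m$ run through the factorials. As $\delta$
is continuous, we obtain $Q\subset F(Z)$.
\end{proof}

\section{Points lying over a plane configuration}

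Let $q_1,\ldots,q_r$ be distinct points of $\Aff^2$, with maximal ideals
$\Gn_1,\ldots,\Gn_r$ in $A=\CC[x,y]$, and let $e_1,\ldots,e_r$ be positive
integers.

\begin{definition}
A polynomial $g\in A[z]$ of total degree $N\geq1$ is {\em adapted} to these data
if the following hold.
\begin{enumerate}
\item[(i)]
$g$ is monic of degree $N$ in $z$.
\item[(ii)]
Every root $c$ of $g(q_i,z)$ has multiplicity exactly $e_i$, and $g$ vanishes to
order at least $e_i$ at the point $(q_i,c)$ of $\Aff^3$.
\end{enumerate}
The set $Z\subset\Aff^3\subset\PP^3$ of all these points $(q_i,c)$ is said to be
{\em cut out by $g$}.
\end{definition}

By (ii), the order of $g$ at $(q_i,c)$ is exactly $e_i$. On the blow-up of
$\PP^2$ at $q_1,\ldots,q_r$ we consider the classes
\[
D(t,k)=(t-Nk)H-\sum_{i=1}^r(1-e_ik)E_i ,
\]
and we put
\[
\Lambda=\{(t,k)\in\RR^2\mid k\geq0,\ D(t,k)\mbox{ is pseudoeffective}\}.
\]
This set is closed and convex, and it is stable under increasing $t$.

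\begin{theorem}\label{lift}
Let $Z$ be cut out by an adapted polynomial $g$ of degree $N$.
\begin{enumerate}
\item[(1)]
$\ah(Z)$ is the infimum of $t$ on $\Lambda$.
\item[(2)]
For $t>\ah(Z)$ put $\kappa(t)=\min\{k\mid (t,k)\in\Lambda\}$. Then both $\kappa$
and $\delta-N\kappa$ are convex.
\end{enumerate}
\end{theorem}

The proof depends on a lemma which passes from space to the plane at a bounded
cost in multiplicity. A condition of vanishing to a non-positive order is
understood to be empty.

\begin{lemma}\label{remainder}
Let $f\in A[z]$ have degree at most $d$ and not be divisible by $g$. Assume that,
for each $i$, it vanishes to order at least $m_i$ at all points of $Z$ over
$q_i$. Then some non-zero $a\in A$ of degree at most $d$ vanishes to order at
least $m_i-e_i$ at each $q_i$.
\end{lemma}

\begin{proof}
The ring $B=A[z]/(g)$ is a free $A$-module with basis $1,z,\ldots,z^{N-1}$. Write
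the image of $f$ as $\sum a_jz^j$. Some $a_j$ is not zero. Since $g$ is monic in
$z$ and has total degree $N$, division by $g$ does not raise the total degree,
so $\deg a_j\leq d$.

Fix $i$ with $m_i>e_i$, and write $e=e_i$ and $\Gn=\Gn_i$. Let $p=(q_i,c)\in Z$
have the maximal ideal $\Gm=(\Gn,z-c)$. As $g\in\Gm^e$, we can write
$g=u(z-c)^e+v$ with $v\in\Gn\Gm^{e-1}$. Substituting $q_i$ shows that $u(p)\neq0$.
Hence $\Gm^eB_{\Gm}=\Gn\Gm^{e-1}B_{\Gm}$, and so
$\Gm^{m_i}B_{\Gm}\subset\Gn^{m_i-e}B_{\Gm}$.
These ideals $\Gm$ give all the maximal ideals of $B$ containing $\Gn$. Therefore
the image of $f$ lies in $\Gn^{m_i-e}B$, which means that every $a_j$ lies in
$\Gn^{m_i-e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Let $\cS$ be the set of components of the surface $g=0$. By Lemma~\ref{convex}
and Remark~\ref{sum}, it is enough to prove two claims.
\begin{enumerate}
\item[(a)]
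If $t>\ah$, then $(t,k)\in\Lambda$ for some $k$ with $Nk\leq\delta_{\cS}(t)$.
\item[(b)]
If $(t,k)\in\Lambda$, then $t\geq\ah$. If moreover $t>\ah$, then
$\delta_{\cS}(t)\leq Nk$.
\end{enumerate}
Indeed, together they give (1) and the equality $\delta_{\cS}=N\kappa$.

(a) Since $\Lambda$ is closed and $\delta_{\cS}$ is continuous, we may assume that
$t$ is rational. Fix a non-zero $b\in\bigcap\Gn_i^{e_i}$, say of degree $c$.
Let $m$ be a large factorial and $d=mt$. Let $g^h$ be the highest power of $g$
dividing all members of $I^{(m)}_d$. Then $Nh\leq\deg_{\cS}G(d,m)$, and some
member has the form $g^hf$ with $g\nmid f$. The polynomial $f$ has degree at most
$d-Nh$, and its order at each point over $q_i$ is at least $m-e_ih$.
Let $a$ be the polynomial given by Lemma~\ref{remainder}. Then $ab$ has degree at
most $d+c-Nh$, and its order at $q_i$ is at least $m-e_ih$. Thus
$(t+c/m,\,h/m)\in\Lambda$. A limit point of the bounded sequence $h/m$ is the
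required $k$.

(b) Let $t'>t$ be rational. The class $D(t',k)=D(t,k)+(t'-t)H$ is big, so
$D(t',k')$ is big for all rational $k'\geq0$ close to $k$. For sufficiently
divisible $m$ there is then a non-zero $a\in A$ of degree at most $m(t'-Nk')$
whose order at $q_i$ is at least $m(1-e_ik')$. Hence
\[
0\neq g^{mk'}a\in I^{(m)}_{mt'} ,
\]
and $t'\geq\ah$. Every irreducible factor of $g$ involves $z$, so none divides
$a$. If $t>\ah$, it follows that $\delta_{\cS}(t')\leq Nk'$. Letting $k'\to k$ and
$t'\to t$ proves the claim.
\end{proof}

\section{Proof of Main Theorem~\ref{main}}

We determine the behaviour of the gcd function first in the plane, then for one
configuration in $\PP^3$, and finally in higher dimension.

\begin{lemma}\label{plane}
Let $Z$ consist of $r$ points of $\PP^2$. Then $(\ah,\infty)$ is the union of at
most $r+1$ intervals on each of which $\delta$ is an affine function with
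rational coefficients. On the last of them $\delta=0$.
\end{lemma}

\begin{proof}
On the blow-up of $Z$ put $D_t=tH-\sum E_i$. For rational $t>\ah$ this divisor is
big. Let $B_t$ be the negative part of its Zariski decomposition. The degree of
$G(mt,m)$ is the intersection number of $H$ with the fixed part of $|mD_t|$, so
$\delta(t)=H\cdot B_t$ by (S1).

Since $|H|$ has no base points, (S1) also gives $B_{t'}\leq B_t$ for $t'\geq t$.
The Picard number is $r+1$, so $B_t$ has at most $r$ components by the Hodge index
theorem. For $t\geq r$ the divisor $D_t=\sum(H-E_i)+(t-r)H$ is nef, and $B_t=0$.
Thus the supports of the $B_t$ form a decreasing chain of at most $r+1$ sets, the
last one being empty.
While the support is constant, the coefficients of $B_t$ are the unique solution
of the linear equations $B_t\cdot C=D_t\cdot C$, where $C$ runs through its
components. So they are affine in $t$ with rational coefficients. The lemma
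follows by continuity.
\end{proof}

Next choose nine points $q_0,\ldots,q_8$ on a smooth plane cubic so that they and
the class of a line section are independent over $\ZZ$ in the Picard group of the
cubic. This is possible because $\CC$ is uncountable. Let $X$ be the blow-up of
these points, and put $E=E_1+\cdots+E_8$. The following lemma is a case of a
theorem of Nagata \cite{N2}; we include the short proof.

\begin{lemma}\label{curves}
For every $j\geq1$ the class
\[
C_j=(12j^2+8j)H-(4j^2+3j)E-(4j^2-1)E_0
\]
is the class of an irreducible curve on $X$, and $C_j^2=-1$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the strict transform of the cubic. Then $\Phi\sim-K_X$ and
$\Phi^2=0$. The map $\Pic X\to\Pic\Phi$ is injective, so every irreducible curve
other than $\Phi$ meets $\Phi$. A direct computation gives $C_j^2=-1$ and
$C_j\cdot\Phi=1$. Since $(K_X-C_j)\cdot H<0$, the Riemann--Roch theorem shows
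that $C_j$ is effective. Hence $C_j\sim\Gamma+a\Phi$, where $a\geq0$ and $\Gamma$
is irreducible with $\Gamma\cdot\Phi=1$. Adjunction gives $\Gamma^2\geq-1$, and
$-1=\Gamma^2+2a$ forces $a=0$.
\end{proof}

Take affine coordinates $x,y$ on a chart containing the nine points, with $q_0$
at the origin and $x(q_i)\neq0$ for $i\geq1$. Then $g=z^2-x^2$ is adapted, with
$e_0=2$ and $e_1=\cdots=e_8=1$. It cuts out a set $Z_{17}$ of $17$ points, nine on
each of two planes, with one point in common.

\begin{lemma}\label{seventeen}
The gcd function of $Z_{17}$ fails to be differentiable at infinitely many points.
\end{lemma}

\begin{proof}
In the notation of Section 4,
\[
D(t,k)=(t-2k)H-(1-k)E-(1-2k)E_0 .
\]
Because $2(1-k)-(1-2k)=1$, distinct points $(t,k)$ give non-proportional classes.
Put $c_j=4j^2+6j+1$ and
\[
p_j=(t_j,k_j)=\Bigl(3-\frac{4j+1}{c_j},\ \frac{3j+1}{c_j}\Bigr).
\]
Then $c_jD(p_j)=C_j$. By Lemma~\ref{curves} and (S2), each $p_j$ is an extreme
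point of $\Lambda$. The sequence $t_j$ is strictly increasing and the sequence
$k_j$ is strictly decreasing.

Fix $j\geq2$. By Theorem~\ref{lift} we have $t_j>t_1\geq\ah$. The point
$(t_j,k_1)$ belongs to $\Lambda$ and $k_j<k_1$. As $p_j$ is extreme, this implies
$\kappa(t_j)=k_j$.

Let $t\neq t_j$ be close to $t_j$, and put $p=(t,\kappa(t))$. By continuity
$\kappa(t)>0$ and $D(p)\cdot C_j<0$. For small $\epsilon>0$, the class
$D(p)-\epsilon D(p_j)$ is pseudoeffective by (S2). It equals $(1-\epsilon)D(p')$,
where $p'$ is defined by $p=\epsilon p_j+(1-\epsilon)p'$. Thus $p'\in\Lambda$, and
the point $p$ of the graph of $\kappa$ lies strictly between $p_j$ and a point on
or above the graph. By convexity, $\kappa$ is affine between $t_j$ and $t$.

So $\kappa$ is affine on each side of $t_j$. The two slopes are different, since
$p_j$ is extreme. By Theorem~\ref{lift}, $\delta$ is the sum of $2\kappa$ and a
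convex function. Therefore its derivative also jumps at $t_j$.
\end{proof}

\begin{lemma}\label{raise}
For every non-empty finite set $Z\subset\PP^n$ there is a finite set
$Z'\subset\PP^{n+1}$ with the same Waldschmidt constant and the same gcd function.
\end{lemma}

\begin{proof}
Choose a chart $\Aff^n\supset Z$. Let $\Ga$ be the ideal of $Z$, generated by
polynomials of degree at most $N$. Put $Z'=Z\times\{1,\ldots,N\}\subset\Aff^{n+1}$.
Its ideal is $\Ga'=(\Ga,\theta)$, where $\theta=(w-1)\cdots(w-N)$ and $w$ is the new
coordinate. Let $V$ and $V'$ be the spaces of polynomials of degree at most $d$ in
$\Ga^m$ and in $(\Ga')^m$. Clearly $V\subset V'$.

Expand an element of $V'$ as
\[
f=\sum_{k\geq0}\sum_{j=0}^{N-1}f_{kj}\,\theta^kw^j ,
\]
with $f_{kj}$ independent of $w$. Then $\deg f_{kj}\leq d-Nk$, and
$f_{kj}\in\Ga^{m-k}$ for $k<m$. Hence $b^kf_{kj}\in V$ for every $b\in\Ga$ of degree
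at most $N$. In particular $V'\neq0$ implies $V\neq0$.
As $\Ga$ has height at least two, $b$ can be chosen prime to any given irreducible
polynomial. So the greatest common divisor of $V$ divides every $f_{kj}$. Thus $V$
and $V'$ have the same greatest common divisor, for all $d$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{face}, the boundary of $F(Z)$ consists of a ray on the $u_1$-axis,
a segment or a point on the line $u_1+u_2=\ah$, and the curve
\[
t\longmapsto(\delta(t),\,t-\delta(t)),\qquad t>\ah .
\]

(1) Here $P(Z)=F(Z)$. By Lemma~\ref{plane} this curve is made up of at most $r$
segments and a ray on the $u_2$-axis, all lying on rational lines. The assertions
follow.

(2) Apply Lemma~\ref{raise} to $Z_{17}$ a total of $n-3$ times. For the resulting
set $Z$, the curve has infinitely many corners by Lemma~\ref{seventeen}. If $P(Z)$
were semialgebraic, then $\delta$ would be a semialgebraic function, and so it
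would be differentiable outside a finite set.
\end{proof}

\section{Limiting shapes with a curved boundary}

The corners found above come from negative curves. Applying Theorem~\ref{lift} to
a surface whose pseudoeffective cone is partly round gives a different
phenomenon.

\begin{theorem}\label{curved}
There is a set $Z$ of $198$ points of $\PP^3$ such that
\[
\ah(Z)=\frac{96+4\sqrt6}{19}
\]
and the gcd function of $Z$ is strictly convex on the interval $(\ah(Z),6)$.
\end{theorem}

We start from the dual Hesse configuration. Let $(X:Y:W)$ be coordinates on
$\PP^2$, and let $\omega$ be a primitive cube root of unity. Let $T_0$ be the set
of the three coordinate points, and for $j=1,2,3$ put
\[
T_j=\{(1:\omega^a:\omega^b)\mid a+b\equiv j \bmod 3\}.
\]
Each of the nine lines of $(X^3-Y^3)(Y^3-W^3)(W^3-X^3)=0$ contains one point of
each $T_j$, and each of the twelve points lies on three of the lines.
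Let $S$ be the blow-up of the twelve points. We write $T_j$ also for the sum of
the three exceptional curves over $T_j$.

The square root in the next lemma reflects the known fact that $S$ is birational
to a quotient of an abelian surface (see \cite{Ro}). Our proof does not use this.

\begin{lemma}\label{hesse}
For real numbers $\mu_0,\ldots,\mu_3$ put
\[
s=\sum\mu_j,\qquad \rho=\Bigl(12\sum\mu_j^2-3s^2\Bigr)^{1/2}.
\]
If $dH-\sum\mu_jT_j$ is pseudoeffective on $S$, then $4d\geq3s+\rho$. The converse
holds when $s\geq\rho$.
\end{lemma}

\begin{proof}
The strict transforms $\ell$ of the nine lines are pairwise disjoint, and
$\ell^2=-3$. Their sum is $\Sigma=9H-3\sum T_j=-3K_S$. Since $S$ has Picard number
$13$, their orthogonal complement $U$ has dimension four. It consists of the
classes
\[
M(\nu)=\Bigl(\sum\nu_j\Bigr)H-\sum\nu_jT_j,\qquad\nu\in\RR^4 ,
\]
and it has signature $(1,3)$. Let $U^+$ be the cone in $U$ defined by $M^2\geq0$
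and $M\cdot H\geq0$. It is its own dual cone in $U$.

We claim that every class in $U^+$ is nef. Let $\Gamma$ be an irreducible curve
other than the nine lines. Its orthogonal projection to $U$ is the effective class
\[
\Gamma'=\Gamma+\frac13\sum_\ell(\Gamma\cdot\ell)\ell,\qquad\mbox{and}\qquad
(\Gamma')^2=\Gamma^2+\frac13\sum_\ell(\Gamma\cdot\ell)^2 .
\]
It suffices to show $(\Gamma')^2\geq0$, because then $\Gamma'\in U^+$. We may assume
$\Gamma^2<0$. As $\Sigma\cdot\Gamma\geq0$, adjunction shows that $\Gamma$ is smooth
and rational, and that $(\Gamma^2,\Sigma\cdot\Gamma)$ is $(-1,3)$ or $(-2,0)$.
In the first case $(\Gamma')^2\geq-1+1=0$.

In the second case $\Gamma\in U$. Consider the group $(\ZZ/3)^2\subset{\rm PGL}_3$
generated by ${\rm diag}(1,\omega,\omega^2)$ and the cyclic shift of the coordinates.
It preserves each $T_j$, so it fixes the class of $\Gamma$. Since $\Gamma^2<0$, it
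preserves the curve $\Gamma$ itself. This group does not embed in ${\rm PGL}_2$, so
some element other than the identity fixes $\Gamma$ pointwise. But such an element
has three distinct eigenvalues and fixes only three points of $\PP^2$, while
$\Gamma$ is not an exceptional curve. So this case does not occur, and the claim
is proved.

Now put $c=s-d$ and $\nu_j=\mu_j-c$. Then
\[
dH-\sum\mu_jT_j=M(\nu)+\frac c3\Sigma ,
\]
and we compute
\[
M(\nu)\cdot H=4d-3s,\qquad 4M(\nu)^2=(4d-3s)^2-\rho^2 .
\]
So $M(\nu)\in U^+$ if and only if $4d\geq3s+\rho$.
If the given class is pseudoeffective, it meets $U^+$ non-negatively by the claim.
Hence so does $M(\nu)$, and $M(\nu)\in U^+$.
Conversely let $s\geq\rho$. For $4d=3s+\rho$ the class $M(\nu)$ is nef and
$c=(s-\rho)/4\geq0$, so the given class is pseudoeffective. It remains so when $d$
increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curved}]
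Let $\pi:\PP^2\to\PP^2$ be the map which squares the coordinates, and put
$T_j'=\pi^{-1}(T_j)$. The set $T_0'$ consists of the three coordinate points. The
other three sets have twelve points each, and $\pi$ is \'etale at these. The map
$\pi$ lifts to a morphism from the blow-up of the $39$ points onto $S$, with
\[
\pi^*H=2H,\qquad\pi^*T_0=2T_0',\qquad\pi^*T_j=T_j'\quad(j=1,2,3).
\]
The triangle $X^3+Y^3+W^3-3XYW=0$ has its vertices at $T_3$ and contains none of
the other nine points. So the sextic $X^6+Y^6+W^6-3X^2Y^2W^2$ is singular at the
points of $T_3'$ and does not vanish at the other $27$ points. Dehomogenize it in a
chart containing all $39$ points, and scale the result $h(x,y)$ so that it does
not take the value $1$ at any of them. Then
\[
g=(z^3-1)^2-h(x,y)
\]
is adapted, with $N=6$, with $e_i=2$ on $T_3'$, and with $e_i=1$ on the other
points. It cuts out a set $Z$ of $12\cdot3+27\cdot6=198$ points.

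The class $D(t,k)$ is the pull-back of $dH-\sum\mu_jT_j$, where
\[
d=\frac{t-6k}2,\qquad(\mu_0,\ldots,\mu_3)=\Bigl(\frac{1-k}2,\ 1-k,\ 1-k,\ 1-2k\Bigr).
\]
Put $q(k)=19k^2-10k+3$. In Lemma~\ref{hesse} we have $2s=7-9k$ and
$2\rho=\sqrt{3q(k)}$. The inequality $4d\geq3s+\rho$ becomes $t\geq\tau(k)$, where
\[
\tau(k)=\frac{21-3k+\sqrt{3q(k)}}4 .
\]
For $0\leq k\leq2/5$ we have $q(k)\leq3$, and hence $2\rho\leq3\leq2s$.
By (S3) and Lemma~\ref{hesse}, the set $\Lambda$ is contained in the region
$t\geq\tau(k)$, and it coincides with this region in the strip $0\leq k\leq2/5$.

The quadratic $q$ has no real root, so $\tau$ is strictly convex. Its derivative
\[
\tau'(k)=\frac34\Bigl(\frac{19k-5}{\sqrt{3q(k)}}-1\Bigr)
\]
vanishes at $k_0=(5+\sqrt6)/19$, where $q(k_0)=2$. Since $0<k_0<2/5$,
Theorem~\ref{lift} (1) gives
\[
\ah(Z)=\tau(k_0)=\frac{96+4\sqrt6}{19}.
\]
The function $\tau$ decreases on $[0,k_0]$ from $\tau(0)=6$ to $\ah(Z)$, and on
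$(\ah(Z),6)$ the function $\kappa$ is its inverse. Hence $\kappa$ is strictly convex
there, and so is $\delta$ by Theorem~\ref{lift} (2).
\end{proof}

\begin{corollary}
For every $n\geq3$ there is a finite set $Z\subset\PP^n$ whose Waldschmidt constant
is irrational and whose limiting shape has a whole arc of extreme points.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{curved} with Lemma~\ref{raise}. By Theorem~\ref{face}, the points
$(\delta(t),t-\delta(t))$ with $\ah<t<6$ are extreme in the face $F(Z)$, and hence
in $P(Z)$.
\end{proof}

Irrational Waldschmidt constants also arise from Nagata's conjecture \cite{N1},
which asserts that $\ah=\sqrt r$ for $r\geq10$ very general points of the plane.
The configuration of Theorem~\ref{curved} is explicit, and the computation of its
Waldschmidt constant is independent of that conjecture.

\begin{thebibliography}{99}

\bibitem{BKS}
T. Bauer, A. K\"uronya and T. Szemberg,
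{\em Zariski chambers, volumes, and stable base loci},
J. Reine Angew. Math. {\bf 576} (2004), 209--233.

\bibitem{C}
A. Conca,
{\em Reduction numbers and initial ideals},
Proc. Amer. Math. Soc. {\bf 131} (2003), 1015--1020.

\bibitem{Cu}
S. D. Cutkosky,
{\em Irrational asymptotic behaviour of Castelnuovo--Mumford regularity},
J. Reine Angew. Math. {\bf 522} (2000), 93--103.

\bibitem{DSST}
M. Dumnicki, T. Szemberg, J. Szpond and H. Tutaj-Gasi\'nska,
{\em Symbolic generic initial systems of star configurations},
J. Pure Appl. Algebra {\bf 219} (2015), 1073--1081.

\bibitem{DST}
M. Dumnicki, J. Szpond and H. Tutaj-Gasi\'nska,
{\em Asymptotic Hilbert polynomials and limiting shapes},
J. Pure Appl. Algebra {\bf 219} (2015), 4446--4457.

\bibitem{ELMNP}
L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa,
{\em Restricted volumes and base loci of linear series},
Amer. J. Math. {\bf 131} (2009), 607--651.

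\bibitem{Gr}
M. Green,
{\em Generic initial ideals},
in: Six lectures on commutative algebra, Progr. Math. {\bf 166},
Birkh\"auser, 1998, 119--186.

\bibitem{KM}
J. Koll\'ar and S. Mori,
{\em Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{KLM}
A. K\"uronya, V. Lozovanu and C. Maclean,
{\em Convex bodies appearing as Okounkov bodies of divisors},
Adv. Math. {\bf 229} (2012), 2622--2639.

\bibitem{L}
R. Lazarsfeld,
{\em Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{LM}
R. Lazarsfeld and M. Musta\c{t}\u{a},
{\em Convex bodies associated to linear series},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 783--835.

\bibitem{M1}
S. Mayes,
{\em The limiting shape of the generic initial system of a complete intersection},
Comm. Algebra {\bf 42} (2014), 2299--2310.

\bibitem{M2}
S. Mayes,
{\em The asymptotic behaviour of symbolic generic initial systems of generic points},
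J. Pure Appl. Algebra {\bf 218} (2014), 381--390.

\bibitem{M3}
S. Mayes,
{\em The symbolic generic initial system of almost linear point configurations in $\PP^2$},
Rocky Mountain J. Math. {\bf 46} (2016), 283--299.

\bibitem{M4}
S. Mayes,
{\em The asymptotics of symbolic generic initial systems of six points in $\PP^2$},
preprint, 2013.

\bibitem{Mu}
M. Musta\c{t}\u{a},
{\em On multiplicities of graded sequences of ideals},
J. Algebra {\bf 256} (2002), 229--249.

\bibitem{N1}
M. Nagata,
{\em On the 14-th problem of Hilbert},
Amer. J. Math. {\bf 81} (1959), 766--772.

\bibitem{N2}
M. Nagata,
{\em On rational surfaces II},
Mem. Coll. Sci. Univ. Kyoto Ser. A Math. {\bf 33} (1960), 271--293.

\bibitem{Ro}
X. Roulleau,
{\em Bounded negativity, Miyaoka--Sakai inequality, and elliptic curve configurations},
Int. Math. Res. Not. (2017), no. 8, 2480--2496.

\end{thebibliography}

\end{document}
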